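\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\renewcommand{\O}{\mathcal O}
\newcommand{\cB}{\mathscr B}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cK}{\mathscr K}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
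\newcommand{\cX}{\mathscr X}
\newcommand{\IHom}{\mathcal H\mathit{om}}
\newcommand{\et}{\mathit{et}}
\newcommand{\nr}{\mathit{nr}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\resprod}{\mathop{{\prod}'}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{Poitou--Tate duality for arithmetic schemes at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
The theorem of Poitou and Tate describes the kernels and cokernels of the localization maps in the Galois cohomology of a global field. S.~Saito \cite{Sa} extended it to smooth varieties, and Geisser and Schmidt \cite[Thms.\ A, B]{GS} to regular schemes over rings of $S$-integers, for coefficients of order invertible on the base. A variant \cite[Thms.\ 7.1, 7.2]{GS} allows singular schemes and, over number fields, any order. None of these results covers $p$-torsion over a function field of characteristic~$p$. We treat this case, for all Tate twists and without assuming properness or resolution of singularities. The notation is collected in Section~\ref{notation}.

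\medskip
Let $k$ be a global field of characteristic $p>0$, $S$ any nonempty set of places, $\cS=\Spec\O_S$, and $\A$ the restricted product of the $k_v$, $v\in S$. Let $\cX\to\cS$ be regular, flat, separated and of finite type, of relative dimension $d-1$. For a locally constant, constructible sheaf $\cF$ of modules over $\Lambda=\Z/p^s\Z$ and $0\le n\le d$, put
\[
\cF(n)=\cF\otimes^L_\Lambda W_s\Omega^n_{\log}[-n],\qquad
P^i(\cX,\cF(n))=H^i_\et(\cX\otimes_{\O_S}\A,\cF(n)).
\]
Cohomology with compact support is defined by forms that vanish to high order along the boundary (Definition~\ref{defc}). It is a pro-group, and it is the usual group if $\cX$ is proper or the twist is $0$. We set
\begin{align*}
\Sha^i(\cX,\cS,\cF(n))&=\ker\big(H^i_\et(\cX,\cF(n))\to P^i(\cX,\cF(n))\big),\\
\Sha^i_c(\cX,\cS,\cF(n))&=\ker\big(\varprojlim H^i_c(\cX,\cF(n))\to\textstyle\prod_{v\in S}\varprojlim H^i_c(X_v,\cF(n))\big).
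\end{align*}

\begin{thmABC}[Duality]\label{A}
For all $i$ and $0\le n\le d$ there is a perfect pairing
\[
\Sha^i(\cX,\cS,\cF(n))\times\Sha_c^{2d+1-i}(\cX,\cS,\cF^\vee(d-n))\longrightarrow\Q/\Z
\]
between a countable discrete group and a profinite group. Both groups are finite if $\cX\to\cS$ is proper or if $n=d$.
\end{thmABC}

\begin{thmABC}[Exact sequence]\label{B}
For $0\le n\le d$, cup product and a trace map give a long exact sequence
\[
\cdots\to H^i_\et(\cX,\cF(n))\xrightarrow{\lambda_i}P^i(\cX,\cF(n))\to H_c^{2d-i}(\cX,\cF^\vee(d-n))^\vee\to\cdots.
\]
If $\cX\to\cS$ is proper or $n=d$, then:
\begin{enumerate}
\item[(i)] $P^i(\cX,\cF(n))$ is the restricted product of locally compact groups $H^i_\et(X_v,\cF(n))$ with respect to their unramified subgroups;
\item[(ii)] the three terms are discrete, locally compact and compact, all maps are strict, and $\lambda_i$ has finite kernel and discrete, cocompact image.
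\end{enumerate}
In general the sequence is a direct limit of exact sequences satisfying {\rm(ii)}.
\end{thmABC}

For singular schemes we use the cycle complex $\Z^c_\cX(0)$ of \cite{Ge} and Kato's dualizing complex $\cK$, recalled in Section~\ref{dualizing}.

\begin{thmABC}[Singular schemes]\label{C}
Let $\cX\to\cS$ be any separated scheme of finite type and $\cF$ a bounded, constructible complex of $\Lambda$-modules on $\cX$. There are long exact sequences of locally compact groups and strict homomorphisms
\begin{gather*}
\cdots\to H^i_c(\cX,\cF)\to\resprod_{v\in S}H^i_c(X_v,\cF)\to\Ext^{1-i}_\cX(\cF,\Z^c_\cX(0))^\vee\to\cdots,\\
\cdots\to\Ext^{i+1}_\cX(\cF,\Z^c_\cX(0))\to\resprod_{v\in S}\Ext^i_{X_v,\Lambda}(\cF,\cK)\to H^{-i}_c(\cX,\cF)^\vee\to\cdots.
\end{gather*}
The localization maps have finite kernels and discrete, cocompact images. The kernels on $H^i_c$ and on $\Ext^{2-i}_\cX$ are dual to each other.
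\end{thmABC}

Thus, for nonempty $S$, the sequence of \cite[Thm.\ 7.2]{GS} exists for every global field and coefficients of every order.

One might hope that the statements of \cite{GS} remain true for $p$-torsion with no change at all, so that the Shafarevich--Tate groups are always finite. This is false, even for smooth varieties over $k$.

\begin{thmABC}\label{D}
For every $k$ and every $S$ there are a smooth, separated $\cS$-scheme $\cX$ of finite type and a locally constant, constructible sheaf $\cF$ of\/ $\F_p$-vector spaces such that $\Sha^4(\cX,\cS,\cF)$ is infinite.
\end{thmABC}

The dual of this group is uncountable, while the cohomology of the extension by zero of $\cF^\vee(d)$ is countable. So the modification of compact supports in Theorem~\ref{A} is necessary. One point remains open. If $S$ is infinite, $\cX$ is not proper and $n<d$, we do not know whether a class that is trivial at each place of $S$ is trivial over $\A$. In all other cases $\Sha^i$ is the group of locally trivial classes. Over number fields we prove nothing new.

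Over the field $k$ itself, Poitou--Tate duality at $p$ is known for finite group schemes \cite{GA,Ce} and for commutative affine algebraic groups \cite{Ro}. Local duality for smooth proper varieties can be deduced from work of Kato and Suzuki \cite{Ka1,Su}, as is explained in \cite{La}. There Lazda proves local duality for $F$-gauges and announces a global version; the construction of the gauges attached to varieties is left to future work. Duality with conditions along a boundary divisor, over finite fields, is studied in \cite{JSZ,RR,KM}.

Following Milne \cite{Mi} and Kato \cite{Ka1,Ka2}, we represent the coefficients by two-term complexes of coherent sheaves. Our compact supports are those of Deligne \cite{De}, used as in \cite{JSZ,RR}. The main difficulty is that the local groups are infinite, so the finiteness and counting arguments of \cite{GS} do not apply. We replace them by one observation: up to finite groups, the adelic complex is the direct sum of the global complex and a compact complex (Lemma~\ref{lattice}). This yields at once the topology, the restricted product formula and the finiteness statements. A related formulation of the classical theorem, in terms of Tate objects, appears in \cite{Cl}.

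\section{Notation and conventions}\label{notation}

\begin{itemize}
\item $\cB$ is the smooth proper curve with function field $k$; $k_v$ and $\O_v$ are the completions at $v$.
\item $T$ is a finite nonempty subset of $S$, and $\cT=\Spec\O_T$.
\item $Y_A=Y\otimes_{\O_T}A$ and $Y_v=Y_{k_v}$ for a $\cT$-scheme $Y$.
\item $W=W_s$ denotes Witt vectors of length $s$, and $\sigma=W(\Fr)$ is the lift of the absolute Frobenius.
\item $W\Omega^n=W_s\Omega^n$ and $\nu(n)=W_s\Omega^n_{\log}$; the operators $F,V,R,\underline p$ are those of \cite{Il}.
\item $\cF^\vee=\IHom(\cF,\Lambda)$ for a sheaf; for a group, ${}^\vee$ is the Pontryagin dual, and the dual of a pro-group is the direct limit of the duals.
\end{itemize}

Taking $T$ large, we fix a separated $\cT$-scheme $X$ of finite type with $\cX=X_{\O_S}$, and we extend the coefficients to $X$. If $\cX$ is proper, or regular and flat, or if $\cF$ is locally constant, we require the same over $\cT$. The complex $\Z^c_\cX(0)$ is the restriction of Bloch's complex of zero-cycles on $X$. Compact supports on $X_A$ are relative to $\Spec A$. For $v\in S\smallsetminus T$, the \emph{unramified subgroup} of a cohomology group of $X_v$ is the image of the corresponding group of $X_{\O_v}$. For almost all $v$ it does not depend on the model.

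All \emph{locally compact groups} are Hausdorff, second countable, abelian and killed by $p^s$. They have a basis of neighbourhoods of $0$ consisting of compact open subgroups. By the open mapping theorem, a continuous surjection between them is open. Hence every long exact sequence of such groups with continuous maps is strict, and its Pontryagin dual is exact.

\section{Frobenius pairs}

A homomorphism $B\to B'$ of $\F_p$-algebras is \emph{relatively perfect} if the natural map $\Fr_*B\otimes_BB'\to\Fr_*B'$ is bijective. The following lemma is well known, cf.\ \cite[\S4]{Ka1}.

\begin{lemma}\label{bc}
Let $B\to B'$ be flat and relatively perfect. Then $W(B')$ is flat over $W(B)$, and for every $B$-algebra $B_1$ we have
\[
W(B_1)\otimes_{W(B)}W(B')=W(B_1\otimes_BB').
\]
In particular, $\sigma_*$ commutes with $\otimes_{W(B)}W(B')$. Moreover, $W\Omega^n_B\otimes_{W(B)}W(B')=W\Omega^n_{B'}$.
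\end{lemma}

\begin{proof}
Let $J_i\subset W(B)$ and $J_i'\subset W(B')$ be the images of $V^i$, so that $J_i/J_{i+1}=\Fr^i_*B$ for $i<s$. The formula $V^i[b]\cdot[x]=V^i[bx^{p^i}]$ and relative perfectness give $J_1W(B')=J_1'$, and then $(J_i/J_{i+1})\otimes W(B')=J_i'/J_{i+1}'$. By descending induction, $J_i\otimes W(B')=J_i'$. Hence $\Tor_1^{W(B)}(B,W(B'))=0$, and flatness follows because $J_1$ is nilpotent. Both sides of the displayed formula are now flat over $W(B_1)$, and they agree modulo the nilpotent ideal of shifted Witt vectors. So they agree.

The differential of $W\Omega^\bullet_B$ is linear for the module structure given by $\sigma^s$, and $F,V,R$ are linear for the structures given by $F$ and $R$. By the first part, these operators extend to the base change. The universal property of the de Rham--Witt complex then gives the last assertion, exactly as for \'etale maps \cite[I, 1.14]{Il}.
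\end{proof}

From now on, $A$ is one of the rings $\O_T$, $\O_S$, $\A$, $k_v$ ($v\in S$) or $\O_v$ ($v\in S\smallsetminus T$). These rings and their products are flat and relatively perfect over $\O_T$. For products and for $\A$, use that $\Fr_*\O_T$ is finitely presented.

Let $Y$ be separated and of finite type over $\cT$. A \emph{module on $Y$} is a quasi-coherent $W\O_Y$-module $M$. We regard $M_A=M\otimes_{W(\O_T)}W(A)$ as an \'etale sheaf on $Y_A$. The functor $M\mapsto M_A$ is exact and commutes with $\sigma_*$.

\begin{definition}
A \emph{pair} $G=(M,N,\alpha,\beta)$ on $Y$ consists of bounded complexes of modules $M,N$, a linear chain map $\alpha:M\to N$, and a linear chain map
\[
\beta:M\to\sigma_*N\quad(\text{$F$-pair})\qquad\text{or}\qquad\beta:\sigma_*M\to N\quad(\text{$C$-pair}).
\]
It is \emph{coherent} if $M$ and $N$ have coherent cohomology sheaves. We let $G_A$ be the total complex of $M_A\to N_A$, placed in columns $0$ and $1$. The map is $\beta-\alpha$ for an $F$-pair and $\alpha-\beta$ for a $C$-pair. We write $H^i(Y_A,G)$ for the \'etale hypercohomology of $G_A$.
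\end{definition}

There is an exact sequence of complexes
\begin{equation}\label{columns}
0\to N_A[-1]\to G_A\to M_A\to0.
\end{equation}
A single complex $M$ is regarded as the pair $(M,0,0,0)$.

The alternating \v Cech complexes of $M$ and $N$ for a finite affine covering of $Y$ form a pair $\check C(G)$ on $\cT$, and $\check C(G)_A$ computes $H^*(Y_A,G)$. Suppose that $Y$ is proper over $\cT$ and $G$ is coherent. A \emph{model} of $G$ is a subpair $(M_0,N_0)\subset\check C(G)$ with finitely generated terms such that $M_0\subset\check C(M)$ and $N_0\subset\check C(N)$ are quasi-isomorphisms. A model also computes $H^*(Y_A,G)$ for all $A$.

Any finite set of cochains lies in a model. Indeed, a bounded complex with finitely generated cohomology over a noetherian ring is the directed union of its quasi-isomorphic, finitely generated subcomplexes. Choose $M_0$ first, and then $N_0$ containing $\alpha M_0+\beta M_0$. The latter is possible because $\sigma$ is finite.

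\section{Topologies and restricted products}

A \emph{lattice map} is a homomorphism from a countable discrete group to a locally compact group which has finite kernel and discrete, cocompact image.

\begin{lemma}\label{lattice}
Let $E$ be a bounded complex of locally compact groups with continuous differential $\partial$. Let $\iota:L\to E$ be a chain map which is a lattice map in each degree. Then $\partial E^{i-1}$ is closed in $E^i$, so that $H^i(E)$ is locally compact, and $H^i(L)\to H^i(E)$ is a lattice map.
\end{lemma}

\begin{proof}
By descending induction choose compact open subgroups $U^i\subset E^i$ with $U^i\cap\iota L^i=0$ and $\partial U^i\subset U^{i+1}$. Then $E_1=\iota L\oplus U$ is an open subcomplex of finite index, and it is the topological direct sum of a discrete and a compact complex. Hence $\partial E_1$ is closed. So is $\partial E$, which is a finite union of its cosets.

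The map $H^i(\iota L)\oplus H^i(U)\to H^i(E)$ is continuous and open, with finite kernel and cokernel. The map $H^i(L)\to H^i(\iota L)$ has finite kernel and cokernel. As $H^i(U)$ is compact, the last assertion follows.
\end{proof}

Let $A$ be $\A$, $k_v$ or $\O_v$, and give $W(A)=A^s$ the product topology. For a finitely generated $W(\O_T)$-module $Q$, give $Q_A$ the quotient topology from a free module. Since $\O_S\subset\A$ is discrete and cocompact, so is $W(\O_S)\subset W(\A)$, by induction on $s$. Lemma~\ref{lattice}, applied to a presentation of $Q$, shows that $Q_\A$ is locally compact and that $Q_{\O_S}\to Q_\A$ is a lattice map. The group $Q_{k_v}$ is a direct factor of $Q_\A$, and $Q_{\O_v}$ is compact.

Linear and bilinear maps of such modules are continuous after base change. The bijection $(\sigma_*Q)_A\to Q_A$, $x\otimes a\mapsto x\otimes\sigma(a)$, is continuous and hence a homeomorphism. Therefore a model of a pair gives a complex with continuous differential.

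\begin{proposition}\label{top}
Let $G$ be a coherent pair on a proper $\cT$-scheme $Y$.
\begin{enumerate}
\item[(i)] The groups $H^i(Y_\A,G)$ and $H^i(Y_v,G)$ are locally compact, functorially in $G$.
\item[(ii)] The map $\lambda:H^i(Y_{\O_S},G)\to H^i(Y_\A,G)$ is a lattice map.
\item[(iii)] For almost all $v\in S$, the map $H^i(Y_{\O_v},G)\to H^i(Y_v,G)$ is injective with compact open image $H^i_\nr(Y_v,G)$. With respect to these subgroups,
\[
H^i(Y_\A,G)=\resprod_{v\in S}H^i(Y_v,G)
\]
as topological groups.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lattice} to a model, and note that $k_v$ is a direct factor of $\A$. Enlarging the model or refining the covering induces a continuous bijection, hence a homeomorphism. A morphism of pairs maps any model into a model. This proves (i) and (ii).

A model has finitely presented terms, so its base change commutes with products and filtered direct limits. Thus
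\begin{equation}\label{colim}
H^i(Y_\A,G)=\varinjlim_{T'}\ \prod_{v\in T'}H^i(Y_v,G)\times\prod_{v\in S\smallsetminus T'}H^i(Y_{\O_v},G),
\end{equation}
where $T\subset T'\subset S$ is finite. Each term maps continuously to the left side. Let $E_v$ be the kernel of $H^i(Y_{\O_v},G)\to H^i(Y_v,G)$. By \eqref{colim}, the kernel of
\[
\prod_{v\in S\smallsetminus T}H^i(Y_{\O_v},G)\to H^i(Y_\A,G)
\]
is $\bigoplus E_v$. This subgroup is closed, because the target is Hausdorff, and it is dense in $\prod E_v$. Hence $E_v=0$ for almost all $v$.

For large $T'$ the terms of \eqref{colim} are therefore $\sigma$-compact subgroups, and they exhaust $H^i(Y_\A,G)$. By Baire's theorem they are eventually open. By the open mapping theorem they then carry the subspace topology. This proves (iii).
\end{proof}

\section{The dualizing complex and the trace}\label{dualizing}

For $Y$ separated and of finite type over $\F_p$, let $K=K_Y$ be the residual complex of the $\Lambda$-scheme $WY$ obtained from $\Lambda$ \cite[Ch.\ 3]{Co}. It is a complex of injective modules in degrees $[-\dim Y,0]$, and it is compatible with \'etale pull-back. A proper morphism $f:Y\to Y'$ has a trace $\Tr_f:f_*K_Y\to K_{Y'}$. This is a chain map, it is transitive, and it induces Grothendieck duality.

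The trace of the finite $\Lambda$-morphism $\sigma$ is a chain map $C:\sigma_*K\to K$. By transitivity it commutes with all $\Tr_f$. Kato's complex \cite{Ka2} is the $C$-pair
\[
\cK=(K,K,1,C).
\]
We use the following results.
\begin{enumerate}
\item[(K1)] Let $Y$ be smooth of pure dimension $d$, and put $\omega=W\Omega^d$. Then $K\simeq\omega[d]$, multiplication induces $W\Omega^{d-n}\simeq R\IHom(W\Omega^n,\omega)$, and $\underline p^{s-1}$ induces $\Omega^d\simeq R\IHom(\O_Y,\omega)$ \cite[I, 4.1 and II, \S2]{Ek}. The map $C$ corresponds to the Cartier operator on $\omega$ \cite[\S1.3]{Re}.
\item[(K2)] For any $Y$, the complexes $\cK$ and $\Z^c_Y(0)/p^s$ are quasi-isomorphic on $Y_\et$. This is the main theorem of \cite{Re}.
\end{enumerate}

For a pair $G$ on a proper $\cT$-scheme $Y$, let $H^i_!(Y,G)$ be the cohomology of $\cone(\check C(G)_{\O_S}\to\check C(G)_\A)[-1]$. There is a long exact sequence
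\begin{equation}\label{shriek}
\cdots\to H^i_!(Y,G)\to H^i(Y_{\O_S},G)\xrightarrow{\lambda}H^i(Y_\A,G)\xrightarrow{\delta}H^{i+1}_!(Y,G)\to\cdots.
\end{equation}

We now construct a trace on these groups. The global sections of $K_\cB$ form the complex $K_\eta\to\bigoplus_vK_v$ in degrees $-1,0$, where $K_\eta=W\Omega^1_k$ and $K_v$ is supported at $v$. The trace of $W\cB\to\Spec\Lambda$ is given by maps $t_v:K_v\to\Lambda$ with $t_vC=t_v$, whose sum kills the image of $K_\eta$. Completing $K_\eta\to K_v$ at $v$ and composing with $t_v$ gives $\res_v:K_\eta\otimes W(k_v)\to\Lambda$.

The groups $H^*_!(\cT,K)$ are computed by the complex
\[
K_\eta\longrightarrow\bigoplus_{v\notin S}K_v\ \oplus\ \big(K_\eta\otimes W(\A)\big)
\]
in degrees $-1,0$. The map $\sum_{v\notin S}t_v+\sum_{v\in S}\res_v$ is a $C$-invariant chain map from this complex to $\Lambda$. It is continuous on $K_\eta\otimes W(\A)$.

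For $f:Y\to\cT$ proper, $\Gamma(Y,K)_A$ computes $H^*(Y_A,K)$. Composing with $\Tr_f$ gives a $C$-invariant chain map which induces $t:H^0_!(Y,K)\to\Lambda$. Applied to the second column of $\cK$, it defines
\[
\tr:H^1_!(Y,\cK)\to\Lambda\subset\Q/\Z.
\]
By construction, the composite of $\tr$ with $H^0_!(Y,K)\to H^1_!(Y,\cK)$ is $t$.

The map $\tr\circ\,\delta$ on $H^0(Y_\A,\cK)$ is continuous. Indeed, $H^0(Y_\A,K)=0$, because $\Gamma(Y,K^0)$ is supported at closed points. So $H^{-1}(Y_\A,K)\to H^0(Y_\A,\cK)$ is surjective and open, and $t\circ\delta$ is continuous.

We call a pairing $M\otimes M'\to K$ of bounded complexes with coherent cohomology \emph{perfect} if it induces $M'\simeq R\IHom(M,K)$. By biduality this condition is symmetric.

\begin{lemma}\label{coherent}
Let $Y$ be proper over $\cT$ and let $M\otimes M'\to K$ be perfect. Then cup product and $t$ induce bijections
\[
H^i_!(Y,M)\to H^{-i}(Y_{\O_S},M')^\vee,\qquad H^i(Y_\A,M)\to H^{-1-i}(Y_\A,M')^\vee.
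\]
\end{lemma}

\begin{proof}
Grothendieck duality for $WY\to W\cT$ reduces us to $Y=\cT$. All four terms are cohomological functors of $M$. The bounded derived category of finitely generated $W(\O_T)$-modules is generated by $\O_T$ under cones and direct summands. So we may take $M=\O_T$.

Then $M'\simeq\Omega^1[1]$. By transitivity of traces, the pairing is, up to sign, $p^{s-1}$ times the classical residue pairing with values in $\F_p$. It identifies $\A^\vee$ with $\Omega^1_k\otimes_k\A$, and the annihilator of $\O_S$ with $\Omega^1_{\O_S}$. Since $H^*_!(\cT,\O_T)$ is $\A/\O_S$ in degree $1$, these are the two assertions.
\end{proof}

\section{Arithmetic duality for pairs}

\begin{definition}
A coherent $F$-pair $(M,N,\alpha,\beta)$ and a coherent $C$-pair $(M',N',\alpha',\beta')$ are \emph{dual} if we are given perfect pairings $M\otimes N'\to K$ and $N\otimes M'\to K$ such that
\begin{equation}\label{adjoint}
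\langle\alpha x,x'\rangle=\langle x,\alpha'x'\rangle,\qquad C\langle\beta x,x'\rangle=\langle x,\beta'x'\rangle\qquad(x\in M,\ x'\in M').
\end{equation}
\end{definition}

An $F$-pair $G$ with coherent terms is dual to
\[
\DD G=(\IHom(N,K),\IHom(M,K),\alpha^t,\beta^t),\qquad\alpha^t(y)=y\alpha,\quad\beta^t(y)=Cy\beta.
\]

For dual pairs $G,G'$, put $h(x,x')=\langle\beta x,x'\rangle$. By \eqref{adjoint},
\[
(1-C)h(x,x')=\langle(\beta-\alpha)x,x'\rangle+\langle x,(\alpha'-\beta')x'\rangle.
\]
Hence $h$ in column $0$ and the given pairings in column $1$ define, for all $A$, a chain map
\begin{equation}\label{product}
G_A\otimes_\Lambda G'_A\longrightarrow\cK_A.
\end{equation}

We write $\Sha^i(G)$ for the kernel of $\lambda$ in degree $i$. By Proposition~\ref{top} it is finite and consists of the classes that vanish at every $v\in S$.

\begin{theorem}\label{main}
Let $G,G'$ be dual pairs, in either order, on a proper $\cT$-scheme $Y$.
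\begin{enumerate}
\item[(i)] Cup product and $\tr\circ\,\delta$ make $H^i(Y_\A,G)$ and $H^{-i}(Y_\A,G')$ Pontryagin dual. The same holds for $Y_v$, $v\in S$.
\item[(ii)] There is a natural long exact sequence of strict homomorphisms
\[
\cdots\to H^i(Y_{\O_S},G)\xrightarrow{\lambda}H^i(Y_\A,G)\to H^{-i}(Y_{\O_S},G')^\vee\to\cdots.
\]
Its second map is, up to sign, dual to the localization map $\lambda'$ of $G'$.
\item[(iii)] It induces natural isomorphisms $\Sha^{-i}(G')^\vee\cong\Sha^{i+1}(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The \v Cech cup product for \eqref{product} is built from bilinear maps and $\beta$. It therefore sends models of $G$ and $G'$ into a model of $\cK$, and it is continuous over $\A$. Together with the trace it gives maps
\begin{equation}\label{two}
H^{i+1}_!(Y,G)\to H^{-i}(Y_{\O_S},G')^\vee,\qquad H^i(Y_\A,G)\to H^{-i}(Y_\A,G')^\vee.
\end{equation}
The second one is continuous.

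Under \eqref{product}, the subcomplexes $N[-1]$ and $N'[-1]$ of \eqref{columns} are orthogonal. The induced pairings of $N[-1]$ with $M'$, and of $M$ with $N'[-1]$, are the given perfect pairings into $K[-1]\subset\cK$. So each map in \eqref{two} is part of a morphism from the long exact sequence of \eqref{columns} for $G$ to the dual of that for $G'$. The dual sequence is exact, because all its groups are locally compact by Proposition~\ref{top}.

By Lemma~\ref{coherent} and the five lemma, both maps in \eqref{two} are bijective. The second is then a homeomorphism. The decomposition of $\A$ into $k_v$ and a complementary factor is orthogonal for the pairing. This proves (i).

Substituting the first bijection into \eqref{shriek} gives the exact sequence in (ii). Since $\delta x\cup y=\pm\delta(x\cup\lambda'y)$, its second map is $\pm\lambda'^\vee$, and so is continuous. The image of $\lambda'$ is discrete and closed. Hence the image of $\lambda'^\vee$ is the annihilator of the finite group $\Sha^{-i}(G')$, which is open. So the third map is continuous, and it induces the isomorphism in (iii). Strictness follows from the open mapping theorem.
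\end{proof}

\section{Constructible complexes}

Let $Y$ be proper over $\cT$. A \emph{$\varphi$-module} is a coherent module $M$ with a linear map $\varphi:M\to\sigma_*M$. It gives the $F$-pair $G(M)=(M,M,1,\varphi)$ and the \'etale sheaf $\Sol M=\ker(\varphi-1)$. We call $M$ \emph{nilpotent} if $\varphi$ is nilpotent.

A quasi-coherent module with a bijective $\varphi$ is \emph{algebraic} if it is a union of coherent $\varphi$-stable submodules. By Bhatt and Lurie \cite[Thm.\ 9.6.1]{BL}, $\Sol$ is an equivalence from algebraic modules to \'etale sheaves of $\Lambda$-modules. They state this for affine schemes, and the equivalences glue.

For a $\varphi$-module $M$, the module $M^\perf=\varinjlim_e\sigma^e_*M$ is algebraic and has the same solutions as $M$. In particular, $\Sol$ is exact on $\varphi$-modules.

\begin{lemma}\label{RH}
Let $M$ be a bounded complex of $\varphi$-modules, and let $\cF_A$ be the pull-back of $\Sol M$ to $Y_A$. Then the inclusion and the product \eqref{product} induce quasi-isomorphisms
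\[
\cF_A\to G(M)_A,\qquad(\DD G(M))_A\to R\IHom_\Lambda(\cF_A,\cK_A).
\]
\end{lemma}

\begin{proof}
We may assume that $M$ is a single module. If $M$ is nilpotent, all four complexes are acyclic.

Next let $u:U\to Y$ be \'etale with $U$ affine. By Zariski's main theorem, $U$ is open in a finite $Y$-scheme $\pi:Y'\to Y$. Let $Y''\subset Y'$ be a closed subscheme with complement $U$, and put
\[
J=\ker(W\O_{Y'}\to W\O_{Y''}),\qquad E_b=\pi_*J^b,\qquad\varphi=\sigma.
\]
We call $E_1$ a \emph{generator}. The Artin--Schreier--Witt sequences on $Y'_A$ and $Y''_A$ show that $\Sol E_1=u_!\Lambda$, and that the first map is a quasi-isomorphism for $E_1$.

The quotients $E_1/E_b$ are nilpotent, so $\DD G(E_1)$ is quasi-isomorphic to $\varinjlim_b\DD G(E_b)$. For any module $Q$, restriction to $u_!\Lambda\subset E_b$ gives
\[
\varinjlim_b\IHom(E_b,Q)\cong u_*u^*Q.
\]
This is Deligne's formula \cite{De} on $WY'$, combined with duality for the finite morphism $W\pi$, which is \'etale on $WU$. Apply it to the terms of $K$. Since $u$ is affine, we obtain
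\[
(\DD G(E_1))_A\simeq Ru_*u^*\cK_A=R\IHom_\Lambda(u_!\Lambda,\cK_A).
\]
So the lemma holds for generators.

Now let $M$ be arbitrary. The sheaf $\Sol M$ is a quotient of a direct sum of sheaves $u_!\Lambda$. By the theorem of Bhatt and Lurie and the coherence of $M$, there are a generator $E$ and a surjection $E^\perf\to M^\perf$. For large $e$ it comes from a morphism $E\to\sigma^e_*M$ with nilpotent cokernel. Let $M_1$ be the kernel of this morphism. The map $M\to\sigma^e_*M$ has nilpotent kernel and cokernel.

Fix an injective resolution of $\cK_A$. Then the cone $c(M)$ of either map in the lemma is an exact functor from $\varphi$-modules to complexes, and it is acyclic on generators and on nilpotent modules. For the first map we get $c(M)\simeq c(M_1)[1]$, and these cones are uniformly bounded above. For the second we get $c(M)\simeq c(M_1)[-1]$, and the cones are uniformly bounded below. Iteration shows that $c(M)$ is acyclic.
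\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose a compactification $j:X\to Y$ over $\cT$, and represent $\cF$ by a bounded complex of constructible sheaves. Then $j_!\cF=\Sol Q$ for a bounded complex $Q$ of algebraic modules. Constructible sheaves are noetherian. So we can choose, by ascending induction on $i$, coherent $\varphi$-stable submodules $M^i\subset Q^i$ which contain $j_!\cF^i$ and the image of $M^{i-1}$. Then $\Sol M=j_!\cF$, and Lemma~\ref{RH} gives
\begin{equation}\label{identify}
H^i(Y_A,G(M))=H^i_c(X_A,\cF),\qquad H^i(Y_A,\DD G(M))=\Ext^i_{X_A,\Lambda}(\cF,\cK).
\end{equation}
By (K2) and \cite[Lemma 2.4]{Ge}, we have
\[
\Ext^i_{\cX,\Lambda}(\cF,\cK)=\Ext^{i+1}_\cX(\cF,\Z^c_\cX(0)).
\]
Now apply Proposition~\ref{top} and Theorem~\ref{main}, in both orders, to $G(M)$ and $\DD G(M)$.
\end{proof}

\begin{remark}
The groups $H^i_c(X_v,\cF)$ are countable and locally compact, hence discrete. So the topology in the first sequence is the usual one. By Theorem~\ref{main}(i), the local Ext-groups in the second sequence are their compact duals.
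\end{remark}

\section{Logarithmic forms and compact supports}

From now on $X$ is regular and flat over $\cT$, hence smooth over $\F_p$ of pure dimension $d$. Consider the submodules
\[
B^n=dV^{s-1}\Omega^{n-1},\qquad Z^n=FW_{s+1}\Omega^n
\]
of $\sigma_*W\Omega^n$. We recall some facts from \cite[I, \S3]{Il} and \cite[II.1, III.1]{IR}. The operator $F$ induces $\bar F:W\Omega^n\to W\Omega^n/B^n$. The Cartier operator $C:Z^n\to W\Omega^n$, defined by $C(Fx)=Rx$, is surjective with kernel $B^n$, and $Z^d=W\Omega^d$. There are isomorphisms
\begin{equation}\label{illusie}
dV^{s-1}:\Fr^s_*\Omega^{n-1}/Z_s\Omega^{n-1}\cong B^n,\qquad F^{s-1}d:\sigma_*W\Omega^n/Z^n\cong B_s\Omega^{n+1}.
\end{equation}
Here $B_s\Omega^i\subset Z_s\Omega^i\subset\Fr^s_*\Omega^i$ are the subbundles of iterated boundaries and cycles. Define an $F$-pair and a $C$-pair by
\[
G_F(n)=(\sigma_*W\Omega^n,\ \sigma_*W\Omega^n/B^n,\ \mathrm{pr},\ \bar F),\qquad
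G_C(n)=(Z^n,\ \sigma_*W\Omega^n,\ \mathrm{incl},\ C).
\]

On every $\F_p$-scheme, the map $\bar F-\mathrm{pr}$ is surjective for the \'etale topology with kernel $\nu(n)$ \cite[\S4.1]{Mo}. By Lemma~\ref{bc}, $G_F(n)_A$ is therefore a resolution of $\nu(n)$ on $X_A$. So is $G_C(n)_A$, because $(C,\mathrm{pr}):G_C(n)_A\to G_F(n)_A$ is surjective and its kernel is the identity map of $B^n_A$. In particular, $\cK_A\simeq\nu(d)[d]$ by (K1).

On regular schemes, such as $X_A$ for $A\ne\A$, the sheaf $\nu(n)$ is flat over $\Lambda$. This follows from \cite[\S1.4]{CTSS} and Popescu's theorem.

\begin{lemma}\label{wittdual}
The pairs $G_F(n)$ and $G_C(d-n)[d]$ are dual under $\langle x,y\rangle=C(xy)\in\omega$. The product \eqref{product} induces the multiplication of logarithmic forms.
\end{lemma}

\begin{proof}
By (K1) and duality for $\sigma$, the pairing induces
\[
\sigma_*W\Omega^{d-n}\simeq R\IHom(\sigma_*W\Omega^n,\omega).
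\]
The Cartier operator kills $B^d$, and $CV^{s-1}=\underline p^{s-1}C^s$ on $\Omega^d$. The Leibniz rule thus gives
\[
\langle dV^{s-1}u,y\rangle=\pm CV^{s-1}(u\cdot F^{s-1}dy)=\pm\,\underline p^{s-1}C^s(u\cdot F^{s-1}dy).
\]
So $B^n$ and $Z^{d-n}$ are orthogonal.

The pairing $C^s(uw)$ between $\Fr^s_*\Omega^{n-1}$ and $\Fr^s_*\Omega^{d-n+1}$ is a perfect pairing of vector bundles, and $Z_s\Omega^{n-1}$ is orthogonal to $B_s\Omega^{d-n+1}$. By the Cartier isomorphism, both $\Fr^s_*\Omega^{n-1}/Z_s\Omega^{n-1}$ and $B_s\Omega^{d-n+1}$ have rank $(p^{sd}-1)\binom{d-1}{n-1}$. Hence these two bundles are dual. By \eqref{illusie} and (K1),
\[
\sigma_*W\Omega^{d-n}/Z^{d-n}\simeq R\IHom(B^n,\omega).
\]
It follows that $Z^{d-n}\simeq R\IHom(\sigma_*W\Omega^n/B^n,\omega)$, so both pairings are perfect.

Finally, $C(\bar Fx\cdot y)=x\cdot Cy$ for $y\in Z^{d-n}$. This gives \eqref{adjoint}. It also shows that $h(x,y)=xy$ if $y$ is logarithmic.
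\end{proof}

Choose a dense open immersion $j:X\to Y$ into a proper $\cT$-scheme such that the boundary is the support of an effective Cartier divisor $D$. Then $j$ is affine. Let $I\subset W\O_Y$ be the invertible ideal generated by Teichm\"uller lifts of local equations of $D$. Its image under $\sigma$ generates $I^p$.

An \emph{extension} of a coherent module $M$ on $X$ is a coherent submodule $\bar M\subset j_*M$ which restricts to $M$. Any extension lies between two of the modules $I^a\bar M$, $a\in\Z$. An extension of a pair $G$ with coherent terms is a subpair $\bar G\subset j_*G$ whose terms are extensions.

There are extensions $\bar G$ with arbitrarily large terms: choose the terms in increasing order of total degree. There are also extensions with arbitrarily small terms. For this, choose them in decreasing order, using that $\alpha$, $\beta$ and the differentials are $I$-adically continuous. Sums and intersections of two extensions are extensions. In particular,
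\begin{equation}\label{ind}
H^i(X_A,G)=\varinjlim_{\bar G}H^i(Y_A,\bar G).
\end{equation}

On each component of $X$, the sheaf $\cF$ is a finite module over $\Lambda[\Gamma]$ for a finite quotient $\Gamma$ of the fundamental group. This ring is self-injective. So $\cF$ has left and right resolutions by local systems that are free of finite rank over $\Lambda[\Gamma]$.

\begin{definition}\label{defc}
Choose such a right resolution, and let $L'$ be its truncation in degrees $\le e$, for some $e>i$. We define $H^i_c(X_A,\cF(n))$ to be the pro-group
\[
\big\{H^{i-n}(Y_A,\bar G')\big\}_{\bar G'},
\]
where $\bar G'$ runs through the extensions of $L'\otimes_\Lambda G_C(n)$.
\end{definition}

If $X$ is proper, this is ordinary cohomology for $A\neq\A$, by the flatness of $\nu(n)$.

\begin{remark}
The proofs below apply to any choice of $Y$ and $L'$, but the pro-group does not depend on them, by the arguments of \cite{De}. For a morphism $\pi$ of compactifications, the systems $I^a\otimes R^q\pi_*\bar M$ are pro-zero for $q>0$. A comparison map between two resolutions has a locally split cone, and passing to $\{I^a\bar M\}_a$ is exact by the Artin--Rees lemma.
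\end{remark}

\begin{lemma}\label{weightzero}
The pro-group $H^i_c(X_A,\cF(0))$ is isomorphic to the usual cohomology group with compact support.
\end{lemma}

\begin{proof}
Put $M=L'\otimes W\O_X$ and $\varphi=1\otimes\sigma$. The isomorphism $\sigma:W\O_X\to Z^0$ identifies $L'\otimes G_C(0)$ with the complex $\varphi-1:M\to\sigma_*M$. Multiplying any extension of $M$ by a high power of $I$, we find a $\varphi$-stable extension $\bar M$. The extensions $(I^a\bar M,\sigma_*I^a\bar M)$, $a\ge1$, are cofinal.

A solution of $I^a\bar M$ lies in $I^{p^eb}\bar M$ with $b=a$, for all $e$. So it vanishes along $D$, by Krull's intersection theorem. Hence $\Sol(I^a\bar M)=j_!L'$, and Lemma~\ref{RH} gives the result.
\end{proof}

\section{Proofs of Theorems A and B}

Choose a left resolution of $\cF$ as above, and let $L$ be its truncation in degrees $\ge-e$. Then $L^\vee$ is a truncated right resolution of $\cF^\vee$. Put
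\[
G=L\otimes G_F(n),\qquad G'=L^\vee\otimes G_C(d-n).
\]
The schemes $X_A$ have finite $p$-cohomological dimension. So, in any given finite range of degrees and for large $e$,
\[
H^i_\et(X_A,\cF(n))=H^{i-n}(X_A,G).
\]
All constructions below are compatible with increasing $e$, so we may fix it.

\step{1} \emph{There are isomorphisms of pro-groups, natural in $A$,}
\begin{equation}\label{pro}
H_c^{2d-n+i}(X_A,\cF^\vee(d-n))\cong\big\{H^i(Y_A,\DD\bar G)\big\}_{\bar G},
\end{equation}
\emph{where $\bar G$ runs through the extensions of $G$.}

The sheaf $\bar\omega=\mathcal H^{-d}(K_Y)$ is a $C$-stable extension of $\omega$. Define $\bar G^*$ like $\DD\bar G$, with $\bar\omega$ in place of $K$. By Lemma~\ref{wittdual}, $\bar G^*$ is an extension of $G'$. Since
\[
\IHom(I^{-a}\bar M,\bar\omega)=I^a\IHom(\bar M,\bar\omega),
\]
these extensions become arbitrarily small as $\bar G$ grows. They therefore compute the left side of \eqref{pro}.

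It remains to show that the cones of $\bar G^*[d]\to\DD\bar G$ have pro-zero cohomology on $Y_A$. These cones are filtered, with a fixed finite length, by shifts of the base changes of
\[
Q(\bar M)=\cone\big(\IHom(\bar M,\bar\omega)[d]\to\IHom(\bar M,K)\big),
\]
where $\bar M$ is a term of $\bar G$. By Lemma~\ref{wittdual}, $Q(\bar M)$ is acyclic on $X$. So its finitely many coherent cohomology sheaves are killed by a power of $I$. As $Q(I^{-a}\bar M)=I^a\otimes Q(\bar M)$, the systems of cohomology sheaves are pro-zero. The hypercohomology spectral sequences now give \eqref{pro}.

\step{2} \emph{The general case.}
Apply Theorem~\ref{main} to $\bar G$ and $\DD\bar G$. By Proposition~\ref{top}, the resulting sequence has the properties in Theorem~\ref{B}(ii). It is natural in $\bar G$. By \eqref{ind} and \eqref{pro}, its direct limit is the sequence of Theorem~\ref{B}.

Filtered direct limits and inverse limits both commute with kernels. Using Proposition~\ref{top}(iii) for the second line, we get
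\begin{align*}
\Sha^i(\cX,\cS,\cF(n))&=\varinjlim_{\bar G}\Sha^{i-n}(\bar G),\\
\Sha_c^{2d+1-i}(\cX,\cS,\cF^\vee(d-n))&=\varprojlim_{\bar G}\Sha^{1+n-i}(\DD\bar G).
\end{align*}
The finite groups on the right are dual by Theorem~\ref{main}(iii), compatibly with the transition maps. This gives the perfect pairing of Theorem~\ref{A}.

\step{3} \emph{The two special cases.}
If $\cX$ is proper, then $Y=X$ and $\bar G=G$. The remaining assertions follow from Proposition~\ref{top}.

If $n=d$, we take the sequence and the pairing from Theorem~\ref{C}, applied to $L^\vee$. Its terms are the required ones. Indeed, for all $A$, including $\A$, the quasi-isomorphism $\cK_A\simeq\nu(d)[d]$ gives
\[
\Ext^i_{X_A,\Lambda}(L^\vee,\cK)=H^{i+2d}_\et(X_A,L(d)).
\]
The compactly supported groups are identified by Lemma~\ref{weightzero}. The restricted product formula follows from \eqref{identify} and Proposition~\ref{top}(iii). \qed

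\begin{remark}
Let $\cX$ be proper over $\cS$. Its coherent cohomology vanishes in degrees $\ge d$, so the groups $H^i_\et(\cX,\cF(n))$ and $P^i(\cX,\cF(n))$ vanish unless $n\le i\le n+d$. The sequence of Theorem~\ref{B} then has $3d+3$ terms, with zeros at both ends.
\end{remark}

\section{Infinite Shafarevich--Tate groups}

We prove Theorem~\ref{D}. Here $s=1$, and $F$ denotes the absolute Frobenius on coherent cohomology. The main task is to find a smooth scheme $X_0$ over $\F_p$ for which $H^3(X_0,\O)^{F=1}$ is infinite.

\step{1} \emph{A singular surface.}
In $(\PP^1)^3$, with coordinates $x,y,z$, let $\Sigma$ be the sum of the divisors
\[
\Sigma_1=\{z=0\},\quad\Sigma_2=\{z=\infty\},\quad\Sigma_3=\{y=x\},\quad\Sigma_4=\{y=x^p\}.
\]
Put
\[
D=\{x=\infty,\,z=0\}\cup\{x=y=\infty\}\cup\{y=\infty,\,z=\infty\}.
\]
Each $\Sigma_l$ is isomorphic to $\PP^1\times\PP^1$ and meets $D$ in one fibre of a ruling.

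Let $\Delta$ be the affine plane curve $(y-x)(y-x^p)=0$. The surface $\Sigma\smallsetminus D$ is the union of $\Delta\times\PP^1$ with a $\PP^1$-bundle over the affine $x$-line and a $\PP^1$-bundle over the affine $y$-line. These are attached along $\Delta\times\{0\}$ and $\Delta\times\{\infty\}$. The Mayer--Vietoris sequence gives
\[
H^1(\Sigma\smallsetminus D,\O)=\O(\Delta)/(\F_p[x]+\F_p[y])\cong(x^p-x)\F_p[x]\big/\{f^p-f: f\in\F_p[x]\}.
\]
The last map is the difference of the restrictions to the two branches of $\Delta$. This group is infinite, and $F$ acts on it as the identity.

\step{2} \emph{There are a smooth threefold $U$ over a finite field and an invertible ideal $\mathcal I\subset\O_U$ with $H^2(U,\mathcal I)^{F=1}$ infinite.}

After a finite extension of the ground field, Bertini's theorem gives a smooth surface $H\subset(\PP^1)^3$ such that $H-\Sigma$ is ample and $H\cap\Sigma$ is a reduced curve. Let $g$ and $h$ be equations of $\Sigma$ and $H$. In the total space of $N=\O(\Sigma-H)$, with tautological section $u$, consider the hypersurface
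\[
\bar U=\{g=uh\}.
\]
It is Cohen--Macaulay. Its singular points satisfy $g=h=0$ and $dg=u\,dh$, so there are only finitely many. The Cartier divisor $u=0$ on $\bar U$ is $\Sigma$, with normal bundle $N$.

For $i\ge1$, the sheaf $N^i|_\Sigma$ has a filtration with quotients
\[
N^i(-\Sigma_1-\dots-\Sigma_{l-1})|_{\Sigma_l}.
\]
These have negative degree on the fibre $D\cap\Sigma_l$. By the K\"unneth formula their groups $H^1_D$ vanish, and so $H^1_D(\Sigma,N^i)=0$. Hence the maps
\[
H^2_D(\bar U,\O((i-1)\Sigma))\to H^2_D(\bar U,\O(i\Sigma))
\]
are injective. Their direct limit is zero, because $D\subset\Sigma$. Thus $H^2_D(\bar U,\O)=0$.

Let $U$ be the smooth locus of $\bar U\smallsetminus D$, and let $\mathcal I$ be the ideal of $\Sigma^\circ=\Sigma\cap U$. Since $\bar U$ has depth $3$ at closed points, $H^1(\bar U,\O)\to H^1(U,\O)$ is surjective. So the image of $H^1(U,\O)$ in $H^1(\Sigma^\circ,\O)$ comes from $H^1(\Sigma,\O)$, and is finite. Since $\Sigma$ has depth $2$ at closed points, $H^1(\Sigma\smallsetminus D,\O)$ injects into $H^1(\Sigma^\circ,\O)$. By Step~1, the boundary map to $H^2(U,\mathcal I)$ produces infinitely many $F$-invariant classes.

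\step{3} \emph{There is a smooth, separated $\F_p$-scheme $X_0$ of finite type with $H^3(X_0,\O)^{F=1}$ infinite.}

In the line bundle $\O(\Sigma^\circ)$ over $U$, let $\cG$ be the subgroup scheme defined by $w^p=u^{p-1}w$. It is finite and locally free, with $\O_\cG=\bigoplus_{i=0}^{p-1}\mathcal I^{\otimes i}$. The comultiplication respects this grading, and hence so does the differential of the normalized cochain complex of $\cG$ with values in $\O$. The part of weight $1$ of this complex is $\mathcal I[-1]$. It is stable under Frobenius, which acts on it as on the ideal $\mathcal I$. So there is an $F$-equivariant injection
\[
H^2(U,\mathcal I)\hookrightarrow H^3(B\cG,\O).
\]

We approximate the classifying stack $B\cG$ in the usual way, cf.\ \cite{To}. Let $\mathcal V$ be the sum of four copies of the regular representation, viewed as a vector bundle over $U$. The group $\cG$ acts freely on an open subscheme $\mathcal V^\circ$ whose complement has codimension at least $4$. The quotient $X_0=\mathcal V^\circ/\cG$ is separated and of finite type. It is regular by flat descent, hence smooth over $\F_p$. The maps
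\[
H^3(B\cG,\O)\to H^3([\mathcal V/\cG],\O)\to H^3(X_0,\O)
\]
are injective: the first because of the zero section, and the second because of the codimension.

\step{4} \emph{A locally trivial class.}
By Riemann--Roch, choose $f_1\in k$ whose only pole is at a place $v_1$ and has order prime to $p$. Choose a place $v_2$ that splits in the Artin--Schreier extension of $f_1$. Then choose $f_2$ vanishing at $v_1$, whose only pole is at $v_2$ and has order prime to $p$.

The two Artin--Schreier extensions generate an extension with group $\Gamma=(\Z/p\Z)^2$, unramified outside $v_1,v_2$. All its decomposition groups are cyclic. Its inertia groups generate $\Gamma$, so its Galois group over $k'=k\bar\F_p$ is still $\Gamma$.

Define a $\Gamma$-module $\cF$ by an exact sequence $0\to\cF\to Q_1\to Q_0\to\F_p\to0$ with $Q_0,Q_1$ finite free over $\F_p[\Gamma]$. Then
\[
H^1(\Gamma,\cF)=\hat H^{-1}(\Gamma,\F_p)=\F_p.
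\]
Restriction to a proper subgroup is induced by multiplication by its index, so it is zero. A generator therefore inflates to a class
\[
\tau\in H^1_\et(\cS',\cF),\qquad\cS'=\cS\smallsetminus\{v_1,v_2\},
\]
which vanishes at every place of $k$ but not over $k'$. It vanishes over $\A$ by Theorem~\ref{B}(i), applied to $\Spec k$ and the set of all places.

\step{5} \emph{Conclusion.}
Put $\cX=X_0\times_{\F_p}\cS'$. For every $\xi\in H^3_\et(X_0,\F_p)$, the class $\xi\cup\tau$ lies in $\Sha^4(\cX,\cS,\cF)$. The Artin--Schreier sequence shows that the image $\bar\xi$ of $\xi$ in $E=H^3(X_0,\O)$ can be any element of the infinite group $E^{F=1}$. So it suffices to prove that $\bar\xi\neq0$ implies $\xi\cup\tau\ne0$.

Let $k^s$ be a separable closure of $k'$, and put $\Pi=(E\otimes_{\F_p}k^s)^{F=1}$. Write an element of $\Pi$ as $\sum e_i\otimes a_i$ with the fewest possible terms. The $\F_p$-span of the $a_i$ is then stable under Frobenius, so the $a_i$ lie in $\bar\F_p$. Hence the absolute Galois group of $k'$ acts trivially on $\Pi$.

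The field $k'$ has $p$-cohomological dimension at most $1$. The Hochschild--Serre spectral sequence thus gives an injection
\[
H^1\big(k',H^3_\et(X_{0,k^s},\F_p)\otimes\cF\big)\hookrightarrow H^4_\et(X_{0,k'},\cF),
\]
which sends $\xi\otimes\tau$ to $\pm\,\xi\cup\tau$. The image of $\xi\otimes\tau$ in $H^1(k',\Pi\otimes\cF)=\Pi\otimes H^1(k',\cF)$ is $\bar\xi\otimes\tau$, which is nonzero. This proves Theorem~\ref{D}. \qed

\end{document}
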